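\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{{\mathbb {E}}}
\newcommand{\Var}{{\operatorname{Var}}}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Sorting Random Pancakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05A05, 60C05, 68P10}
\keywords{Sorting, prefix reversals, pancake graph, cyclic permutation, random permutation}

\begin{document}

\begin{abstract}
    We show that almost every stack of $n$ pancakes can be sorted by $(1+o(1))n$ flips. For burnt pancakes the typical and the average number of flips are both $n+(1+o(1))n/\log_2 n$, which proves a conjecture of Cibulka with the exact constant. A randomized polynomial time algorithm attains this value.
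\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We find the number of flips needed to sort a typical stack of $n$ pancakes, to first order in the classical problem and to second order when the pancakes are burnt.
Pancake sorting~\cite{Dweighter, GP} is one of the oldest instances of sorting by a set of involutions, that is, of measuring distances in a Cayley or Schreier graph of a permutation group.
For swaps of points on a circle, Adin, Alon and Roichman~\cite{AAR} found the diameter when the swaps are adjacent, and bounded it by means of a random permutation when they are arbitrary. They also asked how many arrangements can be sorted in a given number of steps.
For flips, computing a distance is NP-hard~\cite{BFR}, the published approximation guarantee is a factor of $2$~\cite{FG}, and even the leading term of the typical distance has been unknown.

A {\em stack} is a permutation $\pi=(\pi_1,\ldots,\pi_n)$, read from top to bottom, and a {\em flip} reverses an initial segment of it. Let $f(\pi)$ be the least number of flips that transform $\pi$ into $(1,\ldots,n)$.
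A {\em burnt stack} is a signed permutation $\sigma$, and a flip then also changes the signs of the entries it reverses. Let $g(\sigma)$ be the corresponding distance from $(1,\ldots,n)$.
The published worst case bounds are
\[
    \tfrac{15}{14}n-O(1) \le \max_\pi f(\pi) \le \tfrac{18}{11}n+O(1)
    \quad\text{and}\quad
    \tfrac32 n \le \max_\sigma g(\sigma) \le 2n-O(1);
\]
see~\cite{HS, Chitturi, CB}, and~\cite{JO} for recent work.

Write $\bar f(n)$ and $\bar g(n)$ for the averages of $f$ and $g$ over all stacks of size $n$. All logarithms are to base $2$. Cibulka~\cite{Cibulka} proved that
\[
    n-2 \le \bar f(n) \le \tfrac{17}{12}n+9
    \quad\text{and}\quad
    n+\frac{n}{16\log n}-\frac32 \le \bar g(n) \le \tfrac74 n+5
\]
for $n\ge16$, and conjectured that $\bar g(n)=n+\Theta(n/\log n)$. Our main result establishes this in a sharp form.

\begin{theorem}\label{t:main}
    As $n\to\infty$,
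    \begin{equation}\label{eq:main}
        \bar g(n) = n+\frac{n}{\log n}+O\!\left(\frac{n\log\log n}{\log^2 n}\right).
    \end{equation}
    The same estimate holds for $g(\sigma)$, for all but a fraction $o(1)$ of the burnt stacks $\sigma$.
\end{theorem}

The upper bound can be attained efficiently, and it settles the leading term in the classical problem.

\begin{theorem}\label{t:algorithm}
    There is a randomized polynomial time algorithm that sorts every burnt stack, and whose expected number of flips on a uniformly random stack is given by the right hand side of~\eqref{eq:main}.
\end{theorem}

\begin{theorem}\label{t:unburnt}
    We have $\bar f(n)=n+O(n/\log n)$, and $f(\pi)=n+O(n/\log n)$ for all but a fraction $o(1)$ of the stacks $\pi$. The bound on the average is attained by a randomized polynomial time algorithm.
\end{theorem}

Thus, in both pancake graphs, almost all distances are smaller than the diameter by a constant factor. We also answer the burnt pancake analogue of the counting question of~\cite{AAR}, in the range just below the typical distance (Corollary~\ref{cor:growth}).

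The term $n/\log n$ has a simple explanation. In a random burnt stack, the top pancake can be joined to its correct neighbor by one flip with probability $1/2$. A wasted flip can be made in about $n$ ways, so one of them should be followed by about $\log n$ useful flips. The difficulty is that this choice biases the stack, and in total variation the bias is far too large to be summed over the $n/\log n$ rounds. We show that it is small in a different sense: it can be undone by $o(1)$ flips per round on average. Each round then starts from a uniformly random stack.

Some ingredients are borrowed. Merging adjacent pancakes, renumbering them cyclically, and keeping the smaller stack uniformly distributed all appear in Cibulka's proof of the bound $7n/4+5$. Our lower bound refines his counting argument. The walks used below are paths in the breakpoint graph~\cite{BP, LC}. The new part is the estimate of the bias, in Subsections~\ref{sec:variance} and~\ref{sec:upper}.

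Section~\ref{sec:burnt} contains the proof of Theorem~\ref{t:main}. After two preparatory subsections, the upper bound is proved in Subsection~\ref{sec:upper} and the matching lower bound in Subsection~\ref{sec:lower}. Theorems~\ref{t:algorithm} and~\ref{t:unburnt} are proved in Section~\ref{sec:efficient}. We do not find the second order term for unburnt pancakes, and this is left as a question at the end.

\section{Sorting burnt pancakes}\label{sec:burnt}

In this section all stacks are burnt and $n$ is sufficiently large. Expectations, variances and the norm $\|\cdot\|_2$ refer to the uniform distribution on the $2^n n!$ stacks. We write
\begin{equation}\label{eq:parameters}
    k=k(n):=\lfloor \log n-16\log\log n\rfloor, \qquad J:=k^6,
\end{equation}
so that $2^k\le n/k^{16}$.

\subsection{Circular stacks and runs}\label{sec:runs}

\begin{observation}\label{obs:intervals}
    If a stack is divided into $q$ intervals, then the intervals can be put in any order, each in either orientation, by at most $3q$ flips.
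\end{observation}

\begin{proof}
    Place the intervals from the bottom up. Bring the next one to the top, turn it over if necessary, and flip it down to its place.
\end{proof}

Pancake $i$ has two {\em faces}, $i^-$ and $i^+$, of which $i^-$ points up in the sorted stack. Labels are taken modulo $n$, and we call $i^+$ and $(i+1)^-$ {\em partners}. A {\em contact} is a pair of touching faces. There are $n-1$ contacts, in positions $1,\ldots,n-1$. A flip at a contact with upper face $x$ and lower face $y$ brings $x$ to the top and puts the former top face on $y$. All other contacts survive, and those above the flip are turned over.

Let $\varphi(\sigma)$ be the least number of flips needed to reach a stack in which every contact joins two partners. Such a stack is a cyclic shift of the sorted one, possibly upside down. One flip turns it over and three flips undo the shift, so
\begin{equation}\label{eq:phi}
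    \varphi(\sigma)\le g(\sigma)\le \varphi(\sigma)+4.
\end{equation}
A flip changes each of $\varphi$ and $g$ by at most $1$.

Adding a constant to all labels does not affect $\varphi$, or any of the other functions of a stack introduced below. A {\em circular stack} is an orbit under this relabeling. Every orbit has $n$ members, so there are $2^n(n-1)!$ circular stacks.

To {\em split} a pancake in a circular stack, replace it by two pancakes of the same orientation that are consecutive in the cyclic order of labels and touch along partner faces. The inverse operation is {\em merging}. Splitting does not increase $\varphi$, since the two halves can be kept together.

For a face $x$, the {\em walk} from $x$ is the sequence
\[
    y_0,x_0,y_1,x_1,\ldots,y_k,x_k
\]
defined as follows. Set $x_0=x$, and let $y_0$ be the face touching $x_0$. For $1\le j\le k$, let $y_j$ be the partner of $x_{j-1}$, and let $x_j$ be the face touching $y_j$. The walk stops early if a required face does not exist, which happens at the top and bottom of the stack. Since a walk can be retraced backwards, a given face occupies a given place in at most one walk.

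A {\em run} is a walk that does not stop early and whose $2k+2$ faces lie on distinct pancakes. To {\em perform} a run is to flip at its contacts $e_j=\{x_j,y_j\}$ in the order $e_0,e_1,\ldots,e_k$. The run is {\em good} if, for every $j$, the face $x_j$ is the upper face of $e_j$ just before the flip at $e_j$. In a good run, the flip at $e_j$ puts $x_{j-1}$ on its partner $y_j$, for each $j\ge1$. So $k+1$ flips create $k$ pairs of pancakes that can be merged.

Let $X(\sigma)$ be the number of good runs in $\sigma$, and let $\mu:=\EE X$.

\begin{observation}\label{obs:orientation}
    Given the relative order of the contacts of a run in the stack, exactly one of the $2^{k+1}$ choices of their orientations makes the run good.
\end{observation}

\begin{proof}
    A flip at $e_i$ reverses the order of the contacts above it, whatever their orientations are. Hence the number of times that $e_j$ is turned over before its own flip depends only on the initial relative order.
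\end{proof}

\begin{lemma}\label{l:bijection}
    Choose a pair $(\sigma,\rho)$ uniformly among all pairs in which $\rho$ is a good run of $\sigma$. Perform $\rho$ and merge the $k$ pairs it creates. The result is a uniformly random circular stack of size $n-k$. Moreover,
    \begin{equation}\label{eq:mu}
        \mu=\bigl(1-O(k^2/n)\bigr)\,n2^{-k}.
    \end{equation}
\end{lemma}

\begin{proof}
    We work with circular stacks. Let $\eta$ be one of size $n-k$, and let $R_0,\ldots,R_k$ be distinct pancakes of $\eta$, none of them the top one. For $j=k,k-1,\ldots,1$, split $R_j$ and flip at the new contact, whose upper and lower faces we name $x_{j-1}$ and $y_j$. Finally, flip just above $R_0$, and name $y_0$ the face of $R_0$ that points up at that moment. Let $x_k$ be the top face of $\eta$.

    The flip made for $R_j$ puts $x_j$ on $y_j$, and no later flip destroys this contact. Hence $y_0,x_0,\ldots,y_k,x_k$ is a run of the resulting stack. Performing it undoes our flips in reverse order, so it is good and leads to $\eta$.

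    Conversely, a good run leading to $\eta$ arises in this way from a unique choice. Namely, $R_0$ is the pancake of $y_0$, and for $j\ge1$ the pancake $R_j$ is obtained by merging those of $x_{j-1}$ and $y_j$. These are distinct and different from the top pancake, which is that of $x_k$.

    Every $\eta$ therefore arises from the same number of pairs, namely from $M=(n-k-1)(n-k-2)\cdots(n-2k-1)$ of them. This proves the first assertion, and gives
    \[
        \mu=\frac{2^{n-k}(n-k-1)!\,M}{2^n(n-1)!},
    \]
    which implies~\eqref{eq:mu}.
\end{proof}

\subsection{Variance estimates}\label{sec:variance}

We use two random modifications of a stack $\sigma$.
\begin{enumerate}
    \item[(a)]
    Pick two distinct pancakes uniformly at random, exchange them with probability $1/2$, and give both fresh random orientations. Denote the result by $\sigma'$.
    \item[(b)]
    Divide the top $J\lfloor n/J\rfloor$ pancakes into $J$ intervals of equal length. Give these intervals a uniformly random order and independent random orientations, leaving the remaining pancakes at the bottom. Denote the result by $\sigma^*$.
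\end{enumerate}
For a function $F$ on stacks, let $PF(\sigma)$ and $QF(\sigma)$ be the expectations of $F(\sigma')$ and $F(\sigma^*)$ given $\sigma$. Both Markov chains are symmetric, so they preserve the uniform distribution. By Observation~\ref{obs:intervals}, $\sigma'$ can be reached from $\sigma$ by at most $15$ flips, and $\sigma^*$ by at most $3(J+1)$.

The following inequality is of a standard type (compare~\cite{DS}), and we give the short proof.

\begin{lemma}\label{l:poincare}
    For every real function $F$ on stacks,
    \[
        \Var F\le n\,\EE\bigl(F(\sigma)-F(\sigma')\bigr)^2 .
    \]
    In particular, $\Var\, \varphi=O(n)$ and $\Var\, g=O(n)$.
\end{lemma}

\begin{proof}
    Put $\mathcal E:=\EE(F(\sigma)-F(\sigma'))^2$. Reveal the entries of $\sigma$ one position at a time, in a fixed order, and write $\Var F$ as the sum of the second moments of the $n$ martingale differences.

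    Consider the step that reveals position $i$, and condition on the earlier entries. Choose $j$ uniformly among the unrevealed positions, including $i$. Let $\tau$ be obtained by exchanging the pancakes in positions $i$ and $j$ and giving them fresh random orientations. The pair $(\sigma,\tau)$ is exchangeable, and $\tau_i$ is independent of $\sigma$. Hence $\sigma_i$ is also independent of $\tau$. With $H(a):=\EE[F(\sigma)\mid\sigma_i=a]$, it follows that
    \[
        \EE[F(\sigma)-F(\tau)\mid\sigma_i,\tau_i]=H(\sigma_i)-H(\tau_i).
    \]
    The contribution of this step, which is the mean of $\frac12(H(\sigma_i)-H(\tau_i))^2$, is thus at most $\frac12\EE(F(\sigma)-F(\tau))^2$.

    Now average over all orders of revealing the positions. Given $i\ne j$, the stack $\tau$ is distributed as $\sigma'$ conditioned on an event of probability $1/2$, so $\EE(F(\sigma)-F(\tau))^2\le2\mathcal E$. Given $i=j$, this expectation is twice the mean conditional variance of $F$ when one orientation is left free. That is at most $\mathcal E$, which is twice the mean conditional variance when the arrangement of two pancakes is left free. Each step therefore contributes at most $\mathcal E$.
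\end{proof}

Let $D_x(\sigma)$ be the set of pancakes met by the walk from $x$. Call a function $F_x$ {\em local at $x$} if $F_x(\tau)=F_x(\sigma)$ whenever every pancake of $D_x(\sigma)$ has the same position and orientation in $\tau$ as in $\sigma$. Note that in this situation $D_x(\tau)=D_x(\sigma)$.

\begin{lemma}\label{l:local}
    If $F_x$ is local at $x$ for each of the $2n$ faces $x$, then
    \[
        \Var\Bigl(\sum_x F_x\Bigr)=O(k^2)\sum_x\EE F_x^2 .
    \]
\end{lemma}

\begin{proof}
    Let $A$ be the set of faces $x$ for which $D_x(\sigma)$ contains one of the two pancakes picked in forming $\sigma'$. Using $\sigma'$ in place of $\sigma$ defines the same set, and $F_x(\sigma)=F_x(\sigma')$ for $x\notin A$. Each pancake is met by at most $4k+4$ walks, so $|A|\le8k+8$. By the Cauchy--Schwarz inequality,
    \[
        \Bigl(\sum_x F_x(\sigma)-\sum_x F_x(\sigma')\Bigr)^2
        \le(16k+16)\sum_{x\in A}\bigl(F_x(\sigma)^2+F_x(\sigma')^2\bigr).
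    \]
    Given $\sigma$, and likewise given $\sigma'$, a fixed face belongs to $A$ with probability at most $(4k+4)/n$. Take expectations and apply Lemma~\ref{l:poincare}.
\end{proof}

Define
\[
    h:=X/\mu-1 .
\]
Then $\EE h=0$, and $1+h$ is the density of the stack $\sigma$ of Lemma~\ref{l:bijection} with respect to the uniform distribution. So $h$ is the bias mentioned in the introduction. The next proposition says that it is fairly small, and that it becomes much smaller after modification~(b).

\begin{prop}\label{p:bias}
    We have
    \[
        \|h\|_2=O\!\left(\frac1{kJ}\right)
        \qquad\text{and}\qquad
        \|Qh\|_2=O\!\left(\frac1{k\sqrt n}\right).
    \]
\end{prop}

\begin{proof}
    The indicator that the walk from $x$ is a good run is local at $x$. Lemma~\ref{l:local} thus gives $\Var X=O(k^2\mu)$. By~\eqref{eq:mu} and~\eqref{eq:parameters},
    \[
        \|h\|_2^2=O(k^22^k/n)=O(k^{-14}),
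    \]
    which is the first assertion.

    For the second, we begin with the distribution of the contacts of a run. Condition on the walk from $x$ being a run with a given sequence of faces. The stack is then a uniformly random arrangement of $k+1$ glued pairs and $n-2k-2$ single pancakes. So the positions of $e_0,\ldots,e_k$ are uniform among the tuples in $[n-1]^{k+1}$ whose entries differ pairwise by at least $2$. At least half of all tuples have this property. Together with Observation~\ref{obs:orientation}, this gives the following.
    \begin{itemize}
        \item[($\ast$)] Given that the walk from $x$ is a run, any event concerning the positions of its contacts is at most twice as likely as for independent uniform positions. Given these positions, the run is good with probability $2^{-k-1}$.
    \end{itemize}

    Call a contact {\em inner} if both its pancakes lie in the same one of the $J$ intervals of modification~(b), and {\em outer} otherwise. The outer contacts occupy a fixed set of fewer than $2J$ positions. Write $X=X_{\rm in}+X_{\rm out}$, where $X_{\rm out}$ counts the good runs that use an outer contact. We treat the two terms separately.

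    \begin{enumerate}
    \item[(a)]
    A contact lies on at most $2k+2$ runs, so $X_{\rm out}=O(kJ)$ for every stack. By~($\ast$),
    \[
        \EE X_{\rm out}\le 2n\cdot O(kJ/n)\cdot2^{-k-1}=O(kJ2^{-k}).
    \]
    Since $Q$ does not increase the norm,
    \begin{equation}\label{eq:outer}
        \frac{\Var(QX_{\rm out})}{\mu^2}\le\frac{\EE X_{\rm out}^2}{\mu^2}
        =O\!\left(\frac{k^2J^22^k}{n^2}\right)=O\!\left(\frac1{k^2n}\right).
    \end{equation}

    \item[(b)]
    The stacks $\sigma$ and $\sigma^*$ have the same inner contacts, and hence the same runs consisting of inner contacts. If the walk from $x$ in $\sigma$ is such a run, let $p_x(\sigma)$ be the probability that it is good in $\sigma^*$. Otherwise let $p_x(\sigma)=0$. Put $W_x:=2^{k+1}p_x-1$. This function is local at $x$, and
    \[
        QX_{\rm in}=\sum_x p_x=2^{-k-1}\Bigl(2n+\sum_xW_x\Bigr).
    \]
    We claim that
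    \begin{equation}\label{eq:W}
        \sum_x\EE W_x^2=O(nk^2/J).
    \end{equation}

    By~($\ast$), the expected number of runs is $2^{k+1}\mu$, which is $2n-O(k^2)$ by~\eqref{eq:mu}. The expected number of runs that use an outer contact is $O(kJ)$. So the faces whose walk is not a run of inner contacts contribute $O(kJ)$ to~\eqref{eq:W}, and this is negligible.

    For any other face $x$, let $c$ be the number of contacts $e_j$ of its run that share an interval with an earlier contact $e_i$. At least $k+1-2c$ of the contacts are alone in their intervals. Condition on the new order of the intervals, and on the orientations of those intervals that contain two or more contacts of the run. This determines the relative order of $e_0,\ldots,e_k$ in $\sigma^*$. The contacts that are alone still have independent random orientations. By Observation~\ref{obs:orientation},
    \[
        W_x=0 \ \text{ if } c=0,
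        \qquad\text{and}\qquad
        |W_x|\le4^c \ \text{ in general.}
    \]
    A uniformly random position lies in one of $k$ given intervals with probability at most $2k/J$. By~($\ast$), the probability that $c\ge t$ is at most $2\binom kt(2k/J)^t$. The contribution of these runs to $\EE W_x^2$ is therefore at most
    \[
        2\sum_{t\ge1}\binom kt\Bigl(\frac{32k}{J}\Bigr)^t
        \le2\bigl(e^{32k^2/J}-1\bigr)=O(k^2/J).
    \]
    This proves~\eqref{eq:W}. Lemma~\ref{l:local} and~\eqref{eq:mu} now give
    \begin{equation}\label{eq:inner}
        \frac{\Var(QX_{\rm in})}{\mu^2}=O\!\left(\frac{k^4}{nJ}\right)=O\!\left(\frac1{k^2n}\right).
    \end{equation}
    \end{enumerate}
    As $\|Qh\|_2^2=\Var(QX)/\mu^2$, the second assertion follows from~\eqref{eq:outer} and~\eqref{eq:inner}.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

Let $a_n$ be the average of $\varphi$ over the stacks of size $n$. The following recurrence says that $k$ pancakes can be removed at the price of essentially one wasted flip.

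\begin{prop}\label{p:recurrence}
    With $k=k(n)$,
    \[
        a_n\le a_{n-k}+k+1+O(1/k).
    \]
\end{prop}

\begin{proof}
    If a good run of $\sigma$ leads to $\eta$, then $\varphi(\sigma)\le k+1+\varphi(\eta)$. Average this over all pairs consisting of a stack and a good run. By Lemma~\ref{l:bijection},
    \[
        a_n+\EE[h\varphi]=\frac{\EE[X\varphi]}{\mu}\le k+1+a_{n-k}.
    \]
    It remains to show that $\EE[h\varphi]=O(1/k)$. Since $\sigma^*$ is uniform and $\EE[Qh]=0$,
    \begin{align*}
        \EE[h\varphi]
        &=\EE\bigl[h(\sigma^*)\varphi(\sigma^*)\bigr]\\
        &=\EE\bigl[h(\sigma^*)\bigl(\varphi(\sigma^*)-\varphi(\sigma)\bigr)\bigr]
        +\EE\bigl[Qh\cdot(\varphi-a_n)\bigr].
    \end{align*}
    We have $|\varphi(\sigma^*)-\varphi(\sigma)|\le3(J+1)$, and $\Var\,\varphi=O(n)$ by Lemma~\ref{l:poincare}. Hence, by Proposition~\ref{p:bias},
    \[
        \bigl|\EE[h\varphi]\bigr|\le3(J+1)\|h\|_2+O(\sqrt n)\,\|Qh\|_2=O(1/k).\qedhere
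    \]
\end{proof}

\begin{theorem}\label{t:upper_bound}
    We have
    \[
        \bar g(n)\le n+\frac{n}{\log n}+O\!\left(\frac{n\log\log n}{\log^2n}\right).
    \]
\end{theorem}

\begin{proof}
    Apply Proposition~\ref{p:recurrence} repeatedly, until the size drops below $n/\log^2n$. Every size $m$ to which it is applied has $k(m)=\log n-O(\log\log n)$. So the number of rounds is at most
    \[
        \frac{n}{\log n}+O\!\left(\frac{n\log\log n}{\log^2n}\right).
    \]
    The terms $k(m)$ add up to at most $n$, and the error terms add up to $O(n/\log^2n)$. At the final size $m$ we have $a_m\le3m=O(n/\log^2n)$, by Observation~\ref{obs:intervals}. Now use~\eqref{eq:phi}.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

In the next proof labels are ordinary integers, and we put $\sigma_{n+1}:=n+1$. A position $i\in[n]$ is an {\em adjacency} if $\sigma_{i+1}=\sigma_i+1$, and a {\em breakpoint} otherwise. A flip changes the number of breakpoints by at most $1$, and can increase it only if it is made at an adjacency.

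\begin{prop}\label{p:count}
    For every integer $0\le w\le n/\log n$, the number of stacks $\sigma$ with $g(\sigma)\le n+w$ is at most
    \[
        n!\cdot n^w\cdot2^{O(n\log\log n/\log n)}.
    \]
\end{prop}

\begin{proof}
    Let $j:=\lceil2n/\log n\rceil$. The number of stacks with at least $j$ adjacencies is at most
    \[
        \binom nj2^{n-j}(n-j)!\le\frac{2^nn!}{j!}\le n!.
    \]
    Every other stack with $g(\sigma)\le n+w$ is obtained from the sorted stack by a sequence of $L\le n+w$ flips that ends with more than $n-j$ breakpoints. Call a flip in this sequence a {\em record} if it raises the number of breakpoints above all its earlier values. There are $n-i$ records, for some $0\le i<j$.

    The record that raises this number from $t$ to $t+1$ is made at one of $n-t$ adjacencies. So there are at most $n!/i!$ choices for the records. There are at most $w+i$ other flips. Their places in the sequence can be chosen in at most $\binom{2n}{w+j}$ ways, and each has at most $n$ possible lengths. For given $L$ and $i$, the number of sequences is thus at most
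    \[
        n!\cdot n^w\cdot\frac{n^i}{i!}\binom{2n}{w+j}.
    \]
    Since $i<j$ and $w+j=O(n/\log n)$, each of the last two factors is at most $2^{O(n\log\log n/\log n)}$. Sum over $L$ and $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
    Let $C$ be a sufficiently large constant, and put
    \[
        w:=\left\lfloor\frac n{\log n}-\frac{Cn\log\log n}{\log^2n}\right\rfloor.
    \]
    By Proposition~\ref{p:count}, at most a fraction $1/n$ of the $2^nn!$ stacks have $g(\sigma)\le n+w$. Hence $\bar g(n)\ge n+w-2$. Together with Theorem~\ref{t:upper_bound}, this proves~\eqref{eq:main}. By Lemma~\ref{l:poincare} and Chebyshev's inequality, $|g(\sigma)-\bar g(n)|\le n^{2/3}$ for all but a fraction $O(n^{-1/3})$ of the stacks.
\end{proof}

It follows that Proposition~\ref{p:count} is sharp throughout its range.

\begin{corollary}\label{cor:growth}
    For fixed $0<\alpha\le1$, the number of burnt stacks that can be sorted by at most $n+\alpha n/\log n$ flips is $n!\cdot2^{\alpha n+o(n)}$.
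\end{corollary}

\begin{proof}
    The upper bound is Proposition~\ref{p:count}. For the lower bound, fix $0<\beta<\alpha$ and let $m:=\lfloor\beta n\rfloor$. By Theorem~\ref{t:main}, at least $2^{m-1}(m-1)!$ circular stacks of size $m$ have $\varphi\le m+\alpha n/\log n-4$.

    Given a circular stack of size $r$, split one of its $r$ pancakes and flip at the new contact. This increases $\varphi$ by at most $1$. The old stack and the chosen pancake can be recovered by flipping just above the partner of the top face and merging. Doing this for $r=m,\ldots,n-1$ therefore produces at least $2^{m-1}(n-1)!$ distinct circular stacks, that is, $2^{m-1}n!$ stacks. By~\eqref{eq:phi}, all of them have $g\le n+\alpha n/\log n$. Now let $\beta$ tend to $\alpha$.
\end{proof}

\section{Efficient sorting and unburnt pancakes}\label{sec:efficient}

The proof of Proposition~\ref{p:recurrence} does not say which flips to make. In this section we derive an algorithm from the same two estimates (Lemma~\ref{l:transport}), and then apply our results to unburnt pancakes. We keep the notation of Section~\ref{sec:burnt}.

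\subsection{A polynomial time algorithm}

We want to turn a uniformly random stack into one with density $1+h$, using very few flips. We do so gradually, through the densities $1+sh$ for $0\le s<1$. This is a discrete form of an interpolation due to Moser~\cite{Moser}.

\begin{lemma}\label{l:transport}
    There is a randomized polynomial time procedure that applies flips to a stack and has the following property. On a uniformly random input it agrees, except with probability $O(n^{-3})$, with a process that makes $O(1/k)$ flips in expectation and whose output has total variation distance $O(n^{-3})$ from the distribution with density $1+h$.
\end{lemma}

\begin{proof}
    The operator $P$ is an average of orthogonal projections, so its eigenvalues are nonnegative. Lemma~\ref{l:poincare} states that $\Var F\le2n\,\EE[F\cdot(I-P)F]$. Hence, on functions of mean zero, the eigenvalues of $P$ are at most $1-1/(2n)$. Define
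    \[
        \Phi:=\sum_{t\ge0}P^tQh,
        \qquad\text{so that}\qquad
        (I-P)\Phi=Qh.
    \]
    Then $\|\Phi\|_2\le2n\|Qh\|_2$, and Proposition~\ref{p:bias} gives
    \begin{equation}\label{eq:energy}
        \EE\bigl(\Phi(\sigma')-\Phi(\sigma)\bigr)^2=2\,\EE[\Phi\cdot Qh]\le4n\|Qh\|_2^2=O(1/k^2).
    \end{equation}

    As $X\le2n$, we have $|h|\le2^{k+2}\le n$ everywhere. The terms of $\Phi$ with $t\ge n^3$ have a sum whose absolute value is everywhere at most
    \[
        \sqrt{2^nn!}\cdot2n\,e^{-n^2/2}\,\|h\|_2<n^{-20}.
    \]
    In particular, $|\Phi|\le2n^4$.

    Put $\varepsilon:=n^{-8}$. The process makes one step for each multiple $s$ of $\varepsilon$ with $0\le s<1-n^{-3}$, in increasing order. Let $\sigma$ be the current stack, and toss a fair coin.
    \begin{itemize}
        \item On heads, sample $\tau=\sigma^*$ and set $\Delta=h(\tau)-h(\sigma)$.
        \item On tails, sample $\tau=\sigma'$ and set $\Delta=\Phi(\tau)-\Phi(\sigma)$.
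    \end{itemize}
    Move to $\tau$ with probability
    \[
        \frac{2\varepsilon\max(\Delta,0)}{1+sh(\sigma)},
    \]
    and otherwise make no flips. The denominator is at least $1-s>n^{-3}$ and $|\Delta|\le4n^4$, so this is indeed a probability.

    Suppose that $\sigma$ has density $1+sh$ before the step. This density cancels the denominator above. Since both chains are symmetric, the difference between the mass entering a stack and the mass leaving it changes the density by
    \[
        \varepsilon(I-Q)h+\varepsilon(I-P)\Phi=\varepsilon h.
    \]
    By induction, the density before step $s$ is $1+sh$ for every $s$, and the final density is $1+(1-n^{-3})h$. This is within $n^{-3}$ of $1+h$ in total variation. By the same cancellation, the expected number of flips in all the steps together is at most
    \[
        3(J+1)\,\EE\bigl|h(\sigma^*)-h(\sigma)\bigr|+15\,\EE\bigl|\Phi(\sigma')-\Phi(\sigma)\bigr|,
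    \]
    where $\sigma$ is uniform. This is $O(1/k)$, by Proposition~\ref{p:bias} and~\eqref{eq:energy}.

    It remains to simulate the process. The number $\mu$ is given by the formula in the proof of Lemma~\ref{l:bijection}, and $X$ is computed by trying the $2n$ walks. So $h$ can be evaluated in polynomial time. For $t<n^3$, the value $P^tQh(\sigma)$ is the mean of a random variable that is bounded by $n$ and can be sampled in polynomial time. By Hoeffding's inequality, polynomially many samples determine $\Phi(\sigma)$ to within $2n^{-20}$, except with probability $2^{-n}$. Using these estimates changes each probability of moving by $O(\varepsilon n^{-17})$. There are at most $1/\varepsilon$ steps, so the simulation agrees with the process except with probability $O(n^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:algorithm}]
    The algorithm works in rounds, for as long as the current size $m$ is at least $n/\log^2n$. In each round it applies the procedure of Lemma~\ref{l:transport}, whose flips we call {\em auxiliary}. It then performs a uniformly chosen good run and merges the $k(m)$ pairs created. After the last round it finishes by Observation~\ref{obs:intervals} and~\eqref{eq:phi}. It also finishes in this way at once if a round finds no good run, or if more than $n$ auxiliary flips have been made. So it always sorts the stack, in polynomial time and with $O(n)$ flips.

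    Choosing a stack with density $1+h$, and then one of its good runs uniformly, gives the uniform pair of Lemma~\ref{l:bijection}. A round that starts from a uniform circular stack can therefore be coupled, except with probability $O(m^{-3})$, to a round that finds a good run, ends with a uniform circular stack, and makes $O(1/\log n)$ auxiliary flips in expectation. The probability that any of these couplings fails is $o(1/n)$.

    The coupled rounds make $O(n/\log^2n)$ auxiliary flips in expectation altogether. By Markov's inequality they exceed the limit $n$ with probability $O(1/\log^2n)$. The exceptional events thus contribute $O(n/\log^2n)$ to the expected number of flips. The remaining flips are counted exactly as in Theorem~\ref{t:upper_bound}, and the matching lower bound follows from Theorem~\ref{t:main}.
\end{proof}

\subsection{Unburnt pancakes}

\begin{proof}[Proof of Theorem~\ref{t:unburnt}]
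    Give the entries of a uniformly random $\pi$ independent random signs. The result is a uniformly random burnt stack $\sigma$, and any sequence of flips that sorts $\sigma$ also sorts $\pi$. All the upper bounds therefore follow from Theorems~\ref{t:main} and~\ref{t:algorithm}.

    For the lower bounds, put $\pi_{n+1}:=n+1$, and let $Z(\pi)$ be the number of $i\in[n]$ with $|\pi_{i+1}-\pi_i|=1$. A flip changes $Z$ by at most $1$, so $f(\pi)\ge n-Z(\pi)$. Since $\EE Z<2$, we get $\bar f(n)\ge n-2$. By Markov's inequality, $f(\pi)\ge n-\log n$ for all but a fraction $o(1)$ of the stacks.
\end{proof}

The counting argument behind Proposition~\ref{p:count} gives no obstruction for unburnt pancakes. The $n$ adjacencies of the sorted stack can be cut in $n!$ orders, and this is now exactly the number of stacks. The term $n/\log n$ may thus be absent altogether, but our method does not decide this.

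\begin{question}
    Is $\bar f(n)=n+o(n/\log n)$? Is it even true that $\bar f(n)=n+O(1)$?
\end{question}

\end{document}
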